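\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\up{{\uparrow}}\def\down{{\downarrow}}
\def\k{\Bbbk}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\bA{\mathbb A}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\cS{\mathcal S}\def\cW{\mathcal W}
\def\Heis{\mathcal{H}eis}\def\AH{\mathcal{AH}}\def\unit{\mathds 1}
\def\mg{\mathrm m}\def\spl{\mathrm s}\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}

\begin{document}
\title{A basis theorem for the thick quantum Heisenberg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

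\begin{abstract}
The basis theorem of Brundan, Savage and Webster for the quantum Heisenberg
category requires $z=q-q^{-1}$ to be invertible. It applies to the symmetric
powers of the generating objects only if the quantum integers are invertible
too. We remove both restrictions. Starting from the affine $q$-Schur category,
we define a Heisenberg category with strings of arbitrary thickness by inverting
Mackey morphisms, and we find bases for its morphism spaces over any commutative
ring. Its center is a divided power form of $\Sym\otimes\Sym$, spanned by thick
bubbles.
\end{abstract}
\maketitle

\section{Introduction}

Let $\k$ be a commutative ring, let $q,t\in\k^\times$, and put $z:=q-q^{-1}$.
When $z$ is a unit, Brundan, Savage and Webster \cite{BSW} define the quantum
Heisenberg category $\Heis_k(z,t)$ of central charge $k$. They take the monoidal
category $\AH(z)$ of affine Hecke algebras, adjoin a right dual $\down$ to its
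generating object $\up$, invert one morphism, and fix the value of one bubble.
Their basis theorem \cite[Theorem 10.1]{BSW} states that
$\End(\unit)\cong\Sym\otimes\Sym$, and that every morphism space is free over
this ring on the reduced diagrams with dots at the termini of their strings.

Two kinds of denominator occur in this theory. Inverting $z$ excludes $q=\pm1$.
Also, the $q$-symmetric powers $\up_a$ of $\up$ are cut out by idempotents which
involve $1/[a]!$, so they are lost at roots of unity. This paper proves a basis
theorem with no denominators of either kind.

We assume that $k=-l\leq0$. Positive central charge is reached by passing to
opposite categories, since
$\Heis_{-k}(z,t^{-1})\cong\Heis_k(z,t)^{\mathrm{op}}$ \cite[Theorem 3.2]{BSW}.
Let $\bA:=\Z[q^{\pm1}]$. We replace $\AH(z)$ by the affine $q$-Schur category,
which has a generating object $\up_a$ for each $a\geq1$. We adjoin right duals
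$\down_a$, invert explicit Mackey morphisms
\begin{equation}\label{mack0}
\bigoplus_{r=0}^{\min(a,b)}
(\up_{b-r}\otimes\down_{a-r})^{\oplus\binom{r+l-1}{r}}
\longrightarrow\down_a\otimes\up_b,
\end{equation}
and impose the bubble relation of \cite{BSW} with its denominator cleared. The
result is the \emph{thick quantum Heisenberg category} $\cH$; see
Definition~\ref{def}.

Call a word in the letters $\up_a,\down_a$ \emph{normal} if its upward letters
precede its downward ones. By \eqref{mack0}, every word is an explicit direct sum
of normal words. For normal $X$, section~\ref{slat} defines a set $B_\circ(X,Y)$
of thick reduced diagrams. Each strand carries a monomial symmetric Laurent
polynomial $m_\kappa$, where $\kappa$ is a multiset of integers whose size is the
thickness of the strand. We write $\tr(m_\kappa)$ for the clockwise thick bubble
labelled by $m_\kappa$, with $\tr(m_\varnothing)=1$. It is part of the following
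theorem that these diagrams exist in $\cH$.

\begin{theorem}\label{main}
Let $\k$ be any commutative ring, $q,t\in\k^\times$, and $Z:=\End_\cH(\unit)$.
\begin{enumerate}
\item Every morphism space $\Hom_\cH(X,Y)$ is a free right $Z$-module. If $X$ is
normal, then $B_\circ(X,Y)$ is a basis.
\item If $k<0$, then $Z$ is free over a polynomial ring
$\k[f_1,\dots,f_{l-1}]$, with basis the bubbles $\tr(m_\kappa)$ for all finite
multisets $\kappa$ of integers. If $k=0$, then
$Z=\k\otimes_{\bA[t^{-2}]}Z^\circ$. Here $Z^\circ$ is the free $\bA$-module on
these bubbles, and $t^{-2}$ acts on it as multiplication by $1-z\tr(1_\up)$.
\item If $\k=\bA[t^{\pm1}]$, then $\cH$ embeds into the additive Karoubi
envelope of $\Heis_k(z,t)$ over $\Q(q)[t^{\pm1}]$.
\end{enumerate}
\end{theorem}

Let $\cH^{\mathrm{thin}}$ be defined in the same way using only strings of
thickness one. When $z$ is a unit, it is $\Heis_k(z,t)$. So the next result is
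the theorem of \cite{BSW} with the hypothesis on $z$ deleted.

\begin{theorem}\label{thin}
Parts (1) and (3) of Theorem~\ref{main} hold for $\cH^{\mathrm{thin}}$. Its
center $\End(\unit)$ is the polynomial ring
$\k[f_1,\dots,f_{l-1},\,\beta_n\ (n\in\Z)]$, where $\beta_n:=\tr(x^n)$, modulo
the single relation $z\beta_0=1-t^{-2}$ if $k=0$.
\end{theorem}

Two new features appear. First, for $k<0$ the leftward cap of \cite{BSW} does not
belong to the integral form, since closing it with a cup gives $-t^{-1}z^{-1}$.
This is the reason for taking $X$ normal. Second, thick bubbles behave like
divided powers. At $q=1$, for instance,
$2\tr(1_{\up_2})=\beta_0^2+\sum_if_i\beta_i$. Thus the thin bubbles, which are
algebraically independent in $\cH^{\mathrm{thin}}$ when $k<0$, can satisfy
relations in $\cH$.

The idea of defining such categories by an inversion relation is due to Rouquier
\cite{R}, and was brought to Heisenberg categories by Brundan \cite{B1}.
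Isomorphisms like \eqref{mack0} were obtained in Karoubi envelopes, when the
finite Hecke algebras are semisimple, in \cite{K,LS,MS,BSW1}. The basis theorem
was extended to strings decorated by a Frobenius algebra in \cite{BSW3}. Integral
bases for upward thick diagrams are known \cite{MiS,SSW}, and induction and
restriction functors for their cyclotomic quotients are studied in \cite{SW}. I
know of no earlier integral basis theorem for thick strings of both orientations
at non-zero central charge.

We use the theorem of \cite{BSW} as an input, and linear independence follows
from it. The difficulty is spanning, that is, showing that the presentation of
$\cH$ creates no torsion. Thick leftward cups are not among the generators. We
construct them by induction on thickness. At each stage the diagrams already
constructed span a torsion-free module, so the relations needed at the next stage
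can be checked over $\Q(q)$. The reduction of closed diagrams to single bubbles,
Lemma~\ref{markov}, adapts the conjugated generators used by Lambropoulou
\cite{L} for Markov traces.

\section{The affine $q$-Schur category}

Both $\cH$ and $\cH^{\mathrm{thin}}$ are given by presentations, so they commute
with base change. From now on we therefore take $\k=\bA[t^{\pm1}]$. Spans and
tensor products of modules are over $\bA$ unless we say otherwise. We omit
$\otimes$ between objects. As in \cite{BSW}, strings are numbered from right to
left, and in the affine Hecke algebra $AH_n$ over $\bA$ we have
$\tau_ix_i\tau_i=x_{i+1}$ and $\tau_i-\tau_i^{-1}=z$.

Let $\cK$ be the additive Karoubi envelope of $\Heis_k(z,t)$ over
$\Q(q)[t^{\pm1}]$, and $Z_\cK:=\End_\cK(\unit)$. Let $\up_a$ be the summand of
$\up^{a}$ on which every $\tau_i$ acts as $q$. For a composition $\lambda$, put
$\up_\lambda:=\up_{\lambda_1}\up_{\lambda_2}\cdots$, with identity $1_\lambda$.
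The \emph{split} $\spl_{a,b}:\up_{a+b}\to\up_a\up_b$ is the inclusion. The
\emph{merge} $\mg_{a,b}$ is $[a+b]!/([a]![b]!)$ times the projection. These
generate an $\bA$-linear monoidal category $\cW$. It is braided by the cabled
positive crossings
$\tau_{\lambda,\mu}:\up_\lambda\up_\mu\to\up_\mu\up_\lambda$. We need two
standard web relations; see \cite{CKM,B2}, where the normalizations differ:
\begin{gather}
\spl_{a',b'}\mg_{a,b}=\sum_{i+b-j=a'}q^{-ij}(\mg\otimes\mg)
(1_i\otimes\tau_{a-i,b-j}\otimes1_j)(\spl_{i,a-i}\otimes\spl_{b-j,j}),
\label{sm}\\
\tau_{a,b}=\sum_{i=0}^{\min(a,b)}(-q)^{-i}\omega_i,\qquad
\tau_{b,a}^{-1}=\sum_{i=0}^{\min(a,b)}(-q)^{i}\omega_i,\label{ladder}
\end{gather}
where $\omega_i:=(1_b\otimes\mg_{a-i,i})(\spl_{b,a-i}\mg_{a,b-i}\otimes1_i)
(1_a\otimes\spl_{b-i,i})$.

The ring $P_a:=\bA[x_1^{\pm1},\dots,x_a^{\pm1}]^{\mathfrak S_a}$ acts on $\up_a$.
The \emph{affine $q$-Schur category} $\cS$ is generated by $\cW$ and these rings.
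We write $\cS(\lambda,\mu)$ for $\Hom_\cS(\up_\lambda,\up_\mu)$. The element
$\xi_a:=x_1\cdots x_a$ satisfies
\begin{equation}\label{xi}
\xi_a\otimes1_\nu=\tau_{\nu,a}(1_\nu\otimes\xi_a)\tau_{a,\nu},\qquad
\spl_{a,b}\,\xi_{a+b}=(\xi_a\otimes\xi_b)\spl_{a,b}.
\end{equation}
There are two symmetries of $\cS$. The \emph{flip} reverses composition, fixes
$x_i$ and $\tau_i$, and exchanges merges with splits. The \emph{reversal}
reverses tensor products, and acts on $AH_n$ by $x_i\mapsto x_{n+1-i}^{-1}$,
$\tau_i\mapsto\tau_{n-i}$. We use the following facts. The first is the double
coset basis of the affine $q$-Schur algebra \cite{MiS,SSW}.

\begin{itemize}
\item[(S1)] Take a matrix $(a_{ij})$ of natural numbers with row sums $\lambda$
and column sums $\mu$. Split $\up_\lambda$ into strands of thicknesses $a_{ij}$,
reorder them by a reduced positive braid, and merge them into $\up_\mu$. Put a
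label $m_\kappa$ at the bottom of each strand. These diagrams form an $\bA$-basis
of $\cS(\lambda,\mu)$. Moving labels to the tops of their strands changes a
diagram by basis diagrams with fewer crossings, where $\tau_{a,b}$ counts as $ab$
crossings. By the basis theorem of \cite{BSW},
$\Hom_\cK(\up_\lambda,\up_\mu)=\cS(\lambda,\mu)\otimes Z_\cK$.

\item[(S2)] By \eqref{sm}, splitting the top of a basis diagram gives a sum over
all refinements of its matrix, with the same labels and with powers of $q$ as
coefficients. Hence $h\mapsto\spl h$ has an $\bA$-linear left inverse for any
iterated split $\spl$. For complete splits into thin strings, $\spl h=h'\spl$
with $h'\in AH_n$. The flipped statements hold for merges.

\item[(S3)] Call $p\in P_a$ \emph{small} if all its exponents lie in $[0,l)$. Let
$P_a^{<l}$ be the module of small elements, so $P_0^{<l}=\bA$. The span
$\cS^{<l}$ of the basis diagrams with small labels is stable under composition
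with $\cW$. It also contains the diagrams with small labels at the top. Indeed,
the elements $\tau_wx_1^{n_1}x_2^{n_2}\cdots$ with $0\leq n_i<l$ span a bimodule
over the finite Hecke algebra, by the dot slide relations. Sandwiching them
between merges and splits gives a spanning set for $\Q(q)\otimes\cS^{<l}$.

\item[(S4)] The module $P_a$ is spanned by the powers $\xi_a^n$ $(n\in\Z)$ and by
elements that factor through a proper split. Indeed, for $n_1>\dots>n_r$ the
elements $\mg(\xi_{a_1}^{n_1}\otimes\dots\otimes\xi_{a_r}^{n_r})\spl$ are, up to
units, the Hall--Littlewood Laurent polynomials \cite[III.2]{Mac}.
\end{itemize}

A \emph{Markov element} is a morphism
$(g\otimes1_j)(1\otimes\tau_{j,j})(g'\otimes1_j)$ with $g,g'$ in $\cS$. In a
basis diagram of $\cS(\nu j,\nu'j)$, the last input is either split, or sent
whole to the last output, or sent whole elsewhere. So (S1) and (S4) show that
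$\cS(\nu j,\nu'j)$ is spanned by
\begin{equation}\label{tri}
h\,(1_\nu\otimes\spl_{j-i,i})\quad(0<i<j),\qquad
h\otimes\xi_j^n,\qquad\text{Markov elements}.
\end{equation}
For $p\in P_j$, put $p^{[\nu]}:=\tau_{j,\nu}(p\otimes1_\nu)\tau_{j,\nu}^{-1}$.
These morphisms commute with $\cW\otimes1_j$ by naturality of the braiding.

\begin{lemma}\label{conj}
For $n\in\Z$, the morphism
$\tau_{\nu,1}(1_\nu\otimes x^n)\tau_{\nu,1}^{-1}-x^n\otimes1_\nu$ is a sum of
terms $(1_1\otimes g)(\tau\otimes1)(1_1\otimes g')$ and terms $x^i\otimes h$ with
$0\leq i<n$ or $n<i\leq0$. Likewise, $(x^n)^{[\nu]}-1_\nu\otimes x^n$ is a sum of
Markov elements and terms $h\otimes x^i$ with $i$ in the same range.
\end{lemma}

\begin{proof}
The reversal exchanges the two statements, so we prove the first. By the reversal
of \eqref{tri}, there is such an expansion with $i$ unrestricted. In $AH_{N+1}$
the coefficients of the $x_{N+1}^i$ modulo $AH_N\tau_NAH_N$ are unique. So, by
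(S2), it suffices to treat $\nu=(1^N)$. For $N=1$, the dot slide relations give
\[
\tau_1x_1^n\tau_1^{-1}\equiv x_2^n-z^2\sum_i|n-i|\,x_2^ix_1^{n-i}
\pmod{AH_1\tau_1AH_1},
\]
summed over $0<i<n$ or $n<i\leq0$; compare the proof of \cite[Lemma 6.1]{BSW}.
Now induct on $N$, using
$\tau_N\tau_{N-1}\tau_N^{-1}=\tau_{N-1}^{-1}\tau_N\tau_{N-1}$.
\end{proof}

Fix $\mu,\nu$, and let $T_m:=\bigoplus_{|\lambda|=m}\cS(\mu\lambda,\nu\lambda)$.
Let $J_m\subseteq T_m$ be spanned by the Markov elements and the commutators
$h(1_\mu\otimes\omega)-(1_\nu\otimes\omega)h$. Here
$\omega:\up_\lambda\to\up_{\lambda'}$ is in $\cW$ and
$h\in\cS(\mu\lambda',\nu\lambda)$.

\begin{lemma}\label{markov}
For $m\geq1$, we have $T_m=J_m+\cS(\mu,\nu)\otimes P_m$.
\end{lemma}

\begin{proof}
For $h\in\cS(\mu\lambda,\nu\lambda)$ and $p\in P_j$, put
$h\bullet p:=(h\otimes1_j)(1_\mu\otimes p^{[\lambda]})$. We first show that
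\begin{equation}\label{bullet}
J_{m-j}\bullet p\subseteq J_m.
\end{equation}
Commutators go to commutators. Suppose that $\lambda=(\lambda',i)$ and
$h=(g\otimes1_i)(1\otimes\tau_{i,i})(g'\otimes1_i)$. With
$\theta:=1\otimes\tau_{j,i}$, we have
$p^{[\lambda]}=\theta(p^{[\lambda']}\otimes1_i)\theta^{-1}$. Modulo commutators,
$h\bullet p$ therefore equals
\[
\theta^{-1}(h\bullet p)\theta=(g\otimes1_j\otimes1_i)\,
\theta^{-1}(1\otimes\tau_{i,i}\otimes1_j)\theta\,(g'\otimes1_j\otimes1_i)
(1_\mu\otimes p^{[\lambda']}\otimes1_i).
\]
On the last three strands, the middle factor is
$(\tau_{j,i}\otimes1_i)(1_j\otimes\tau_{i,i})(\tau_{j,i}^{-1}\otimes1_i)$. So
this is a Markov element, and \eqref{bullet} follows.

Let $U$ be the right-hand side in the lemma. We prove that
$\cS(\mu\lambda j,\nu\lambda j)\subseteq U$, where $|\lambda|+j=m$, by induction
on $m$ and then on $j$. Let $V$ be the span of the morphisms that begin with a
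proper split of the last input. It is stable under composition on the left with
anything, and on the right with $1\otimes\xi_j^{\pm1}$. A commutator moves the
split to the top, so $V\cap\cS(\mu\lambda j,\nu\lambda j)\subseteq U$ by
induction on $j$. By \eqref{tri}, it remains to consider $h\otimes\xi_j^n$. We
may assume that $r:=m-j>0$.

We claim that it is enough to consider $h\bullet\xi_j^n$. For $j=1$, this follows
from Lemma~\ref{conj} by induction on $|n|$. Let $j\geq2$, and subtract the two
formulae \eqref{ladder} with $b=j$. The terms with $i=0$ cancel, and those with
$0<i<j$ lie in $V$. The term with $i=j$, if present, has a coefficient divisible
by $[j]$. It also lies in $V$, because $[j]1_j=\mg_{j-1,1}\spl_{j-1,1}$. Splits
slide through crossings, so $\tau_{\lambda,j}\equiv\tau_{j,\lambda}^{-1}$ modulo
$V$. Now \eqref{xi} gives
$(\xi_j^n\otimes1)\tau_{j,\lambda}^{-1}\equiv
\tau_{j,\lambda}^{-1}(1\otimes\xi_j^n)$, which proves the claim.

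By \eqref{bullet} and induction on $m$, we may assume that $h=h_0\otimes p$ with
$h_0\in\cS(\mu,\nu)$ and $p\in P_r$. Then $h\bullet\xi_j^n=h_0\otimes u$, where
$u:=(p\otimes1_j)(\xi_j^n)^{[r]}$. The element
$h_0\otimes u\,\spl_{r,j}\mg_{r,j}$ lies in $U$, since
$\mg_{r,j}u\,\spl_{r,j}\in P_m$. By \eqref{sm},
\[
\spl_{r,j}\mg_{r,j}\equiv q^{-rj}1+v\pmod V,\qquad
v:=(\mg_{r-j,j}\otimes1_j)(1\otimes\tau_{j,j})(\spl_{r-j,j}\otimes1_j),
\]
where $v:=0$ if $j>r$. In $uv$, the crossing of $v$ cancels against part of
$\tau_{j,r}^{-1}$, leaving the Markov element
\[
uv=(p\,\mg_{r-j,j}\otimes1_j)(1\otimes\tau_{j,j})
\big((\xi_j^n)^{[r-j]}\spl_{r-j,j}\otimes1_j\big).
\]
Hence $h_0\otimes u\in U$.
\end{proof}

\section{Mackey morphisms}

Let $\cA$ be obtained from $\k\otimes\cS$ by freely adjoining a right dual
$\down_a$ to each $\up_a$, with cup $c_a:\unit\to\down_a\up_a$ and cap
$d_a:\up_a\down_a\to\unit$. Write $\down_\lambda$ for the dual of $\up_\lambda$,
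and $h^*$ for the dual of $h$. Morphisms $\up_\lambda X\to Y\up_\mu$ correspond
bijectively to their \emph{mates} $X\down_\mu\to\down_\lambda Y$. The mates of
the crossings $\tau_{\lambda,\mu}$ are all denoted $\sigma$. They are natural
with respect to $\cW$. The \emph{Mackey morphism}
\[
M_{a,b}:\bigoplus_{r=0}^{\min(a,b)}P_r^{<l}\otimes\up_{b-r}\down_{a-r}
\longrightarrow\down_a\up_b
\]
is the morphism in the additive envelope of $\cA$ whose entry at $p\in P_r^{<l}$
is the mate of
\begin{equation}\label{entry}
(\mg_{r,b-r}\otimes1_{a-r})(p\otimes\tau_{a-r,b-r})(\spl_{r,a-r}\otimes1_{b-r}).
\end{equation}

\begin{definition}\label{def}
The monoidal category $\cH$ is obtained from $\cA$ by adjoining the entries of a
two-sided inverse to every $M_{a,b}$, and imposing one more relation. If $l>0$,
invertibility of $M_{1,1}$ gives unique $\bar c_1:\unit\to\up\down$ and
$f_0,\dots,f_{l-1}\in\End(\unit)$ such that
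\begin{equation}\label{curl}
\sigma\bar c_1=(1\otimes f(x))c_1,\qquad
f(x):=\sum_{i=0}^lx^i\otimes f_i,
\end{equation}
where $f_l:=t^{-2}$. The relation is $f_0=1$. If $l=0$, we define $\bar c_1$ by
\eqref{curl} with $f_0:=1$, and the relation is $z\,d_1\bar c_1=1-t^{-2}$.

The category $\cH^{\mathrm{thin}}$ is defined likewise, starting from $\AH(z)$
and inverting only $M_{1,1}$.
\end{definition}

For invertible $z$, the definition of $\cH^{\mathrm{thin}}$ is
\cite[Definition 2.2]{BSW}, and $t\bar c_1$ is the leftward cup defined there.

Applying Mackey morphisms repeatedly to subwords $\down_a\up_b$ of a word $X$
gives a morphism $\Phi_X$ from a direct sum of normal words to $X$. It does not
depend on the order of the steps, because two such subwords never overlap. It is
invertible in $\cH$. For $\phi$ with target $X$, we call the entries of
$\Phi_X^{-1}\phi$ the \emph{components} of $\phi$. Let
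$\sigma_X:X\to\down_\mu\up_\nu$ be the composite of crossings $\sigma$ that moves
all downward letters to the left. Since $\sigma$ is the entry of $M_{a,b}$ with
$r=0$,
\begin{equation}\label{among}
\text{$\sigma_X$ is split monic, and $\phi$ and $\sigma_X\phi$ have the same
non-zero components.}
\end{equation}

The next lemma is a general property of freely adjoined duals; compare \cite{D}.
It holds equally with $\AH(z)$ in place of $\cS$.

\begin{lemma}\label{full}
Every morphism $\up_\mu\to\up_\nu$ in $\cA$ comes from $\k\otimes\cS$.
\end{lemma}

\begin{proof}
Let $\cA$ act on linear presheaves on $\k\otimes\cS$, with $\down_a$ acting by
precomposition with $\up_a\otimes-$, and $\up_a$ acting by the left adjoint. Let
$E$ be the presheaf represented by $\unit$, and put $E_X:=\Hom_\cA(-,X)$. The
maps $\up_aE_X\to E_{\up_aX}$ and $\down_aE_X\cong E_{\down_aX}$ are compatible
with $\cS$, $c_a$ and $d_a$. So they give maps $XE\to E_X$ which are natural in
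$X\in\cA$. The presheaf $\up_\mu E$ is represented by $\up_\mu$. Apply naturality
to $1_\mu$.
\end{proof}

\begin{lemma}\label{two}
Let $b\geq2$ and $\Phi:=\Phi_{\down_a\up_{b-1}\up}$. There are matrices
$\Theta,\Theta'$ over $\cA$ with
\[
(1\otimes\spl_{b-1,1})M_{a,b}=\Phi\Theta,\qquad
(1\otimes\mg_{b-1,1})\Phi=M_{a,b}\Theta',
\]
and $\Theta$ has the following form. On the summand $r=0$ it is
$\spl_{b-1,1}\otimes1$. For $r,r'\geq1$, consider its block from the summand $r$
to the summand $P_{r'-1}^{<l}\otimes P_1^{<l}\otimes\up_{b-r'}\down_{a-r'}$. This
block is zero if $r'<r$. If $r'=r$, it is a power of $q$ times the split
injection given by $P_r^{<l}\subseteq P_{r-1}^{<l}\otimes P_1^{<l}$.
\end{lemma}

\begin{proof}
For $l=0$ this is the naturality of $\sigma$, so let $l>0$. Given $\mu$ and
$\mathbf a=(a_i)$ with $0\leq a_i\leq\mu_i$ and $\sum a_i=a$, let
$D(\mathbf a,\mathbf p):\up_a\up_{\mu-\mathbf a}\to\up_\mu$ be the following
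diagram. It splits $\up_a$ into strands $a_i$, carries the $i$th strand to the
$i$th output by positive crossings, and puts a small label $p_i$ at its top.

Every element of $\cS^{<l}(a\nu,\mu)$ is a sum of terms
$D(\mathbf a,\mathbf p)(1_a\otimes h)$, with no increase in the number of
crossings. Indeed, a basis diagram has this form except that the labels $p_i$ are
at the bottom. By (S1) and (S3), moving them costs elements of $\cS^{<l}$ with
fewer crossings, and we use induction.

For $\mu=(b-1,1,e)$, the mate of $D(\mathbf a,\mathbf p)(1\otimes h)$ factors
through the entry of $\Phi$ indexed by
$p_1\otimes p_2\in P_{a_1}^{<l}\otimes P_{a_2}^{<l}$. For $\mu=(b,e)$, it factors
through an entry of $M_{a,b}$. By (S3), this gives $\Theta$ and $\Theta'$.

To find the form of $\Theta$, apply $\spl_{b-1,1}$ to \eqref{entry} and use
\eqref{sm}. Up to powers of $q$, there are at most two terms. One is
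$D((r,0,a-r),(p,1,1))$ composed with a split. The other, present when $r\geq1$,
has the shape of $D((r-1,1,a-r),-)$, with the label
$p\in P_{r-1}^{<l}\otimes P_1^{<l}$ at the bottom. Moving this label to the top
gives the stated diagonal block, plus terms with fewer crossings. The shape
$(r'-1,1,a-r')$ has $(b-r')(a-r'+1)$ crossings, so it occurs among these further
terms only for $r'>r$.
\end{proof}

The flip followed by duality is a symmetry of $\cA$ which exchanges $M_{a,b}$ and
$M_{b,a}$. So there is also a version of Lemma~\ref{two} which splits $\down_a$.

\begin{corollary}
The inclusion of $\cS$ extends to a monoidal functor $F:\cH\to\cK$.
\end{corollary}

\begin{proof}
We must show that $M_{a,b}$ is invertible in $\cK$. For $a=b=1$ this is a
defining relation. Otherwise we may assume that $b\geq2$, and $\Phi$ is
invertible by induction on $a+b$. Since $[b]$ is invertible, $\Theta$ is split
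monic and $1\otimes\mg_{b-1,1}$ is split epic. So $M_{a,b}$ is both split monic
and split epic.
\end{proof}

Put $R:=\k[f_1,\dots,f_{l-1}]$ if $l>0$, and $R:=\bA$ if $l=0$.

\begin{lemma}\label{fslide}
In $\End_\cH(\up_b)$, the images of $R\otimes P_b$ and $P_b\otimes R$ coincide.
\end{lemma}

\begin{proof}
Let $l>0$. Let $I$ be the module of endomorphisms of $\up\up_b$ whose mate
$\up_b\to\down\up\up_b$ factors through $\sigma\otimes1_b$. It contains
$(1_1\otimes g)(\tau\otimes1_Y)(1_1\otimes g')$ for every object $Y$ and all
$g,g'$. By \eqref{curl}, $f(x)$ is the right curl
$(1\otimes d_1)(\tau\otimes1)(1\otimes\bar c_1)$. So $f(x)\otimes1_b\in I$. By
the braid relation, also $\tau_{b,1}(1_b\otimes f(x))\tau_{b,1}^{-1}\in I$.
Expand the latter using Lemma~\ref{conj} and subtract the former. This shows that
$I$ contains $\sum_{i=0}^{l-1}x^i\otimes(g_i-f_i\otimes1_b)$, where
\[
g_i\in1_b\otimes f_i+\sum_{j>i}P_b\otimes f_j.
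\]
As $M_{1,1}$ is monic, $f_i\otimes1_b=g_i$. This system is unitriangular, so it
can also be solved for $1_b\otimes f_i$.
\end{proof}

\section{A lattice in the generic category}\label{slat}

In this section we work in the pivotal category $\cK$. Let
$\bar c_\lambda:\unit\to\up_\lambda\down_\lambda$ be $t^{-|\lambda|}$ times the
leftward cup. For $h:X\up_\lambda\to Y\up_\lambda$, put
\begin{equation}\label{ptr}
\ptr_\lambda(h):=(1\otimes d_\lambda)(h\otimes1)(1\otimes\bar c_\lambda):X\to Y.
\end{equation}
We write $\tr(h)$ if $X=Y=\unit$. Let $\beta_n:=\tr(x^n)$, and let $Z^1$ be the
$\k$-algebra generated by $R$ and the $\beta_n$. The series
\[
O^+(w):=f(w)-z\sum_{n\geq0}\beta_nw^{-n},\qquad
O^-(w):=f(w)+z\sum_{n<0}\beta_nw^{-n}
\]
are such that $t^2O^+(w)$ and $O^-(w)$ are the clockwise $(+)$- and $(-)$-bubble
series of \cite[Corollary 3.5]{BSW}. By \cite[Corollary 10.2]{BSW}, $R$ is a
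polynomial ring, the $\beta_n$ are algebraically independent over it, and
$Z^1[z^{-1}]$ is $\Sym\otimes\Sym$ over $\k[z^{-1}]$. If $l=0$, then $1$ and $t$
are linearly independent over $R[\beta_n]$.

We rewrite three relations of \cite{BSW} in a form free of denominators.
\begin{itemize}
\item[(T1)] Moving $O^\pm(w)$ across an upward string multiplies it by an
expansion of $1-z^2xw/(w-x)^2$ or of its inverse \cite[Lemma 4.6]{BSW}. So $f_i$
and $\beta_n$ slide across $\up_a$, in either direction, into
$P_a\otimes(R+\sum_jR\beta_j)$. Modulo $z$ they are unchanged.

\item[(T2)] By \cite[Lemma 4.4]{BSW}, the mate of $\sigma(x^n\otimes1)\bar c_1$
is $[x^nO^+(x)]_{>0}+[x^nO^-(x)]_{\leq0}$, where the brackets select powers of
$x$. The top coefficient of $O^+$ and the bottom coefficient of $O^-$ are units.
So these curls and $1,x,\dots,x^{l-1}$ span $P_1\otimes Z^1$ over $Z^1$.

\item[(T3)] For a suitable sign and some $p_i\in P_1\otimes R$,
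\[
\bar c_1\otimes1_\up=(1\otimes\sigma)(\tau^{\pm1}\otimes1)(1_\up\otimes\bar c_1)
+\sum_{i=0}^{l-1}p_i\otimes(1\otimes x^i)c_1.
\]
To see this, apply $1\otimes M_{1,1}^{-1}$ to the left-hand side. The first entry
of $M_{1,1}^{-1}$ is a leftward crossing. The others are leftward caps with
labels in $P_1\otimes R$, by \cite[Definition 2.2 and Lemma 3.6]{BSW}.
\end{itemize}

\begin{lemma}\label{indep}
The map $\ptr_1$ takes $AH_{n+1}\otimes Z^1$ into $AH_n\otimes Z^1$. The bubbles
$\tr(m_\kappa)$ are linearly independent over $R$.
\end{lemma}

\begin{proof}
Slide the coefficients out by (T1) and use \eqref{tri}. We have
$\ptr_1(h\otimes x^j)=h\otimes\beta_j$, and a Markov element has partial trace
$g(1\otimes f(x))g'$. This proves the first statement. Iterating, we see that
$\tr(x_1^{n_1}\cdots x_a^{n_a}\tau_w)\in R[\beta_n]$. Modulo $z$, its degree in
the $\beta_n$ is at most the number of cycles of $w$, and for $w=1$ it equals
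$\beta_{n_1}\cdots\beta_{n_a}$.

If $|\kappa|=a$, then $[a]!\tr(m_\kappa)=\tr(\spl\,m_\kappa\mg)$ is a sum of the
$\tr(m_\kappa\tau_w)$, $w\in\mathfrak S_a$, with powers of $q$ as coefficients.
At $q=1$, its leading form is a positive integer times
$\prod_{n\in\kappa}\beta_n$. So these elements are independent modulo $q-1$, and
hence independent.
\end{proof}

For a thin word $X$, let $L(X)\subseteq\Hom_\cK(\unit,X)$ be the $Z^1$-span of
the morphisms $g\,\bar c_{(1^n)}$, where $g$ is built from
$x^{\pm1},\tau,c_1,d_1$. For a general word $X$, let $L(X)$ consist of the
morphisms which land in $L$ when all letters are split into thin ones. Downward
letters are split by the duals of merges. By (S2), $L$ is stable under applying
morphisms of $\cS$, their duals, crossings $\sigma$ and cups $c_a$, in any
position. In particular it is stable under the Mackey morphisms.

\begin{lemma}\label{lat}
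The family $L$ is stable under every $1\otimes M_{a,b}^{-1}\otimes1$. Moreover,
$L(\down_\mu\up_\nu)$ consists of the mates of the elements
$h\in\cS(\mu,\nu)\otimes Z^1$, and $L(\up_\nu\down_\mu)$ consists of the
morphisms $(h\otimes1)\bar c_\mu$ for these $h$.
\end{lemma}

\begin{proof}
First take thin words. The description of $L(\down^n\up^n)$ follows from
Lemmas~\ref{full} and~\ref{indep}. Let $\Lambda$ be the collection of morphisms
\[
(h\otimes1)(1\otimes\bar c_{(1^n)}):\up^{a}\to\up^{N}\down^{n},\qquad
h\in AH_N\otimes Z^1,\quad N=a+n.
\]
We claim that, for $a\geq1$, the mate $\up^{a-1}\to\down\up^N\down^n$ of such a
morphism has its components in $\Lambda$.

As a right $AH_{N-1}$-module, $AH_N$ is generated by the elements
$x_j^i\tau_j\cdots\tau_{N-1}$. So we may assume that the mate is obtained from a
member of $\Lambda$ by inserting a dotted cup $c_1$ among the upward strings, and
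moving its downward leg to the far left by crossings $\sigma$. By (T2), we can
replace the dotted cup by cups with small labels and by terms
$\sigma(x^i\otimes1)\bar c_1$. By (T3), we can move the new $\bar c_1$ to the
right across the remaining upward strings, at the cost of more cups with small
labels. Bubbles are moved by (T1). Each resulting term is an entry of
$\Phi_{\down\up^N\down^n}$ composed with a member of $\Lambda$, as claimed.

Applying the claim once for each downward letter, we find that the elements of
$L(\down^N\up^N)$ have their components in $\Lambda$. By \eqref{among}, the same
holds for $L(X)$ for every thin $X$. This proves the lemma for thin words. By
(S2), the two descriptions follow for all $\mu,\nu$. Stability under
$M_{1,1}^{-1}$ in a thick word follows on splitting the other letters.

Now induct on $a+b$, assuming by symmetry that $b\geq2$. We use Lemma~\ref{two},
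suppressing the other letters of the word. By induction, $\Phi^{-1}$ preserves
$L$. Hence so does every entry of $\Theta=\Phi^{-1}(1\otimes\spl)M_{a,b}$.
Suppose that $M_{a,b}\gamma\in L$, where $\gamma=(\gamma_r)$. Then
$\Theta\gamma\in L$. The triangular form of $\Theta$ gives $\gamma_r\in L$ for
$r=1,2,\dots$ in turn. Then $(\spl\otimes1)\gamma_0\in L$, so $\gamma_0\in L$.
\end{proof}

A \emph{matching} of a word $Y$ is a matrix $(a_{ij})$ of natural numbers. Its
rows and columns are indexed by the downward and the upward letters, and their
sums are the thicknesses of these letters. A \emph{reduced lift} is a diagram
$\unit\to Y$ with one strand of thickness $a_{ij}$ for each non-zero entry. It is
built from cups $c_a,\bar c_a$ and crossings of any orientation and sign,
followed by merges. No strand may cross itself. Two strands may cross at most
once, and not at all if they end at a common letter.

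Choose any reduced lift for each matching. Let $B_\circ(\unit,Y)$ be the set of
diagrams obtained by putting a label $m_\kappa$ at the terminus of every strand.
For $X=\up_\lambda\down_\mu$, let $B_\circ(X,Y)$ consist of the mates of the
elements of $B_\circ(\unit,\down_\lambda Y\up_\mu)$.

\begin{lemma}\label{diag}
The set $B_\circ(\unit,Y)$ is a basis of $L(Y)$ over $Z^1$, and of
$\Hom_\cK(\unit,Y)$ over $Z_\cK$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lat}, $L$ is stable under the thin leftward crossing $\rho$ that
occurs in $M_{1,1}^{-1}$. The other leftward crossing is obtained from $\rho$ by
adding dots \cite[Lemma 3.3]{BSW}, and $\bar c_1=\rho(1\otimes f(x))c_1$. Splits
slide through crossings and around cups. Hence $B_\circ(\unit,Y)\subseteq L(Y)$.

Let $Y$ be thin. By the basis theorem of \cite{BSW} over $\k[z^{-1}]$, the
diagrams are a basis once $z$ is inverted. So it suffices to show that they are
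independent over $Z^1/z$ in $L(Y)/z$. By Lemma~\ref{lat}, $\sigma_Y$ embeds
$L(Y)/z$ into the group algebra of $\Z\wr\mathfrak S_n$ over $Z^1/z$. Identify
permutations $w$ with matchings of $Y$. Call a matched pair leftward if its $\up$
is to the left of its $\down$. For a Laurent monomial $p$, say that
$\phi\in L(Y)$ has \emph{type} $(p,w)$ if its image is $p\prod_if(x_i)\,w$, where
the product is over the leftward pairs.

Modulo $z$, dots and bubbles slide freely. Together with \eqref{curl} and the
braid relation, this shows that the following operations change types in the
evident way: adding a dot, inserting either cup, and applying an upward, downward
or rightward crossing to two letters not matched with each other. Every type
occurs. To realize it, start with nested leftward cups and permute their ends,
then insert the rightward cups one at a time and move their upward ends to the
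right. The type determines $\phi$ modulo $z$, and $\rho\sigma=1$. So leftward
crossings also change types in the evident way. Thus a reduced lift of $w$ with
dots $p$ has type $(p,w)$. Since $f(x_i)$ is not a zero divisor, these elements
are independent.

Now let $Y$ be arbitrary. The space $\Hom_\cK(\unit,Y)$ is spanned by thin
reduced diagrams followed by merges. Modulo diagrams with fewer crossings, we may
choose the thin lifts and the positions of their dots freely
\cite[\S10]{BSW}. Choose them to be cabled thick lifts followed by crossings
inside the letters. The merges absorb the latter, and symmetrizers slide along
the cables. So $B_\circ(\unit,Y)$ spans over $Z_\cK$, compatibly with the
filtration by number of crossings.

Conversely, split a member of $B_\circ(\unit,Y)$ completely. By \eqref{sm}, we
get one thin diagram for each thin matching that refines the given one. There is
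a unique such matching with the most crossings. Its coefficient is a unit times
the given label in $\bigotimes P_{a_{ij}}$, and this module is a direct summand
of the ring of all Laurent polynomials. So downward induction on this largest
number of crossings shows that every element of $L(Y)$ has its coefficients in
$Z^1$. It also shows that the coefficients over $Z_\cK$ are unique.
\end{proof}

\section{Thick leftward cups}

We return to $\cH$. Suppose that we have morphisms $\bar c_1,\dots,\bar c_m$ in
$\cH$ which $F$ takes to those of $\cK$. Nesting them gives $\bar c_\lambda$, and
then \eqref{ptr} gives $\ptr_\lambda$, whenever the parts of $\lambda$ are at
most $m$. Put
\[
B_m(\mu,\nu):=\sum_{|\lambda|\leq m}
\ptr_\lambda\big(\cS(\mu\lambda,\nu\lambda)\big)R,\qquad
Z_m:=\sum_{a\leq m}\tr(P_a)R,\qquad
\eps_\lambda:=\ptr_\lambda(\tau_{\lambda,\lambda}),
\]
where $R$ acts on the right-hand edge. The family $B_m$ is stable under
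composition with $\cS$ and under $1_a\otimes-$. By Lemma~\ref{fslide},
$\ptr_\lambda(B_n)\subseteq B_{n+|\lambda|}$. The partial trace of a Markov
element is given by
\begin{equation}\label{mk}
\ptr_{\lambda j}\big((g\otimes1_j)(1\otimes\tau_{j,j})(g'\otimes1_j)\big)
=\ptr_\lambda\big(g(1\otimes\eps_j)g'\big).
\end{equation}
Finally, naturality of $\sigma$ shows that, for $\omega,\omega'$ in $\cW$,
\begin{equation}\label{nat}
\sigma(\omega\otimes\omega'^*)\bar c_\lambda
\text{ is the mate of }\omega\,\eps_\lambda\,\omega'.
\end{equation}

\begin{lemma}\label{cups}
There are lifts $\bar c_m$ in $\cH$ such that the following hold for all
$m\geq1$.
\begin{enumerate}
\item If $|\lambda|=m$, then $\eps_\lambda\in B_{m-1}$.
\item If $|\lambda|=m$ and $\omega:\up_\lambda\to\up_\mu$ is in $\cW$, then
$(\omega\otimes1)\bar c_\lambda=(1\otimes\omega^*)\bar c_\mu$.
\item We have $B_m(\mu,\nu)=\cS(\mu,\nu)\otimes Z_m$, and $F$ is injective on it.
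\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. Part (3) also holds for $m=0$, by (S1). For $m=1$, we
have $\eps_1=f(x)$, and (2) is trivial.

Let $m\geq2$. If $\lambda$ has at least two parts, then $\bar c_\lambda$ is
already defined. The crossing $\tau_{\lambda,\lambda}$ is a Markov element, so
\eqref{mk} and induction give $\eps_\lambda\in B_{m-1}$.

Next we construct $\bar c_m$. Write $\spl:=\spl_{m-1,1}$. In $\cK$ we have
$\spl\,\eps_m=\eps_{(m-1,1)}\spl$, and the right-hand side lifts to
$B_{m-1}=\cS\otimes Z_{m-1}$. Applying the left inverse from (S2) gives an
element $\eps\in P_m\otimes Z_{m-1}$ with $F(\eps)=\eps_m$. As $F$ is injective
on $B_{m-1}$, the identity $\spl\,\eps=\eps_{(m-1,1)}\spl$ holds in $\cH$.

Write the mate of $\eps$ as $M_{m,m}\gamma$. By Lemma~\ref{two}, the mate of
$\spl\,\eps$ is $\Phi\Theta\gamma$. By \eqref{nat}, it factors through $\sigma$,
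so $\Theta\gamma$ vanishes outside the summand $\up_{m-1}\up\down_m$. The
triangular form of $\Theta$ forces $\gamma_r=0$ for $r\geq1$. Put
$\bar c_m:=\gamma_0$. Then $\eps_m=\eps$ in $\cH$, which completes (1). Also
$F(\bar c_m)$ is the required cup, because $\sigma$ is monic in $\cK$.

For (2), apply the monomorphism $\sigma$. By \eqref{nat}, we must show that
$\omega\eps_\lambda=\eps_\mu\omega$. Both sides lie in $B_{m-1}$ and they agree
in $\cK$, so they are equal.

It remains to deduce (3), for any $m\geq1$. By (2), partial traces kill the
commutators in $J_m$. By (1) and \eqref{mk}, they take the Markov elements into
$B_{m-1}$. So Lemma~\ref{markov} shows that $B_m(\mu,\nu)$ is spanned over $R$ by
the morphisms $h\otimes\tr(m_\kappa)$, with $h$ a basis diagram and
$|\kappa|\leq m$. By (S1) and Lemma~\ref{indep}, their images in $\cK$ are
independent over $R$.
\end{proof}

\section{Basis theorem}

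\begin{proof}[Proof of Theorem~\ref{main}]
Let $B'$ and $Z'$ be the $\k$-spans of $\bigcup_mB_m$ and $\bigcup_mZ_m$. The
functor $F$ is injective on $B'$. For $l>0$ this is Lemma~\ref{cups}. For $l=0$,
the defining relation gives
\[
t^{-2}\ptr_\lambda(h)=\ptr_\lambda(h)-z\ptr_{\lambda1}(h\otimes1_1),
\]
so $t^{-2}B_m\subseteq B_{m+1}$. Hence each element of $B'$ is $t^{2n}(u+tv)$
with $u,v$ in some $B_m$. If $F$ kills it, then $u=v=0$, because $1$ and $t$ are
independent over $\Q(q)[\beta_n]$. This also shows that $Z'$ has the structure
described in part (2), with $Z^\circ=\bigcup_mZ_m$ when $l=0$.

Let $N(X)\subseteq\Hom_\cH(\unit,X)$ be the span of the morphisms
$(g\,\bar c_\lambda)r$, for all $\lambda$, all $g$ in $\cA$ and all $r\in R$. We
will show that it is the whole space. The family $N$ is stable under $\cA$. By
Lemma~\ref{full}, $N(\down_\mu\up_\nu)$ consists of the mates of $B'(\mu,\nu)$.
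By \eqref{among}, $F$ is therefore injective on every $N(X)$.

Nesting cups shows that $(h\otimes1)\bar c_\lambda\in N$ for $h\in B'$. A bubble
beside $\bar c_\lambda$ may be placed to the left of its upward leg. So, for
$\zeta\in Z$,
\begin{equation}\label{good}
\text{if $\zeta\otimes1_\lambda\in B'$ for all $\lambda$, then
$N\zeta\subseteq N$.}
\end{equation}
The same argument in $\cK$, together with (T1), shows that $F(N)$ is stable under
$Z^1$. By Lemma~\ref{lat}, it follows that $L\subseteq F(N)$. Since $F$ is
injective on $N$, the same lemma now gives:
\begin{equation}\label{lift}
\text{if $h\in B'$ and $F(h)\in\cS\otimes Z^1$, then the mate of $h$ has its
components in $N$.}
\end{equation}

Next we prove that $Z_m\otimes1_\lambda\subseteq B'$ for all $\lambda$, by
induction on $m$. The case $m=0$ is Lemma~\ref{fslide}. Let $m\geq1$, and let
$\phi$ be the mate of $\bar c_m\otimes1_\lambda$. Its target is
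$X=\down_\lambda\up_m\down_m\up_\lambda$, and $\sigma_X\phi$ is the mate of
$\eps_m\otimes1_\lambda$. This last morphism lies in $B'$ by induction, as
$\eps_m\in P_m\otimes Z_{m-1}$. Its image in $\cK$ lies in $\cS\otimes Z^1$, by
Lemma~\ref{lat} and (T1). So \eqref{lift} and \eqref{among} give $\phi\in N(X)$.
Adding a label $p\in P_m$ and applying the cap $d_m$, we get
$\tr(p)\otimes1_\lambda\in B'$. This completes the induction.

By \eqref{good}, $N$ is stable under $Z'$. As $B'=\cS\otimes Z'$, it follows from
\eqref{lift} that the mates of all elements of $B'$ have their components in $N$.
By \eqref{among}, so do all elements of every $N(X)$. Thus $N$ is stable under
the inverse Mackey morphisms, and hence under all of $\cH$. It contains
$1_\unit$. Therefore
\[
\Hom_\cH(\unit,X)=N(X),\qquad Z=Z',\qquad F(N(X))=L(X)\,F(Z),
\]
the last equality because the components just considered lie in $L\,F(Z)$. This
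proves (2).

Using $\Phi_X$, every space $\Hom_\cH(X,Y)$ is a direct sum of spaces
\[
\Hom_\cH(\up_\lambda\down_\mu,Y)\cong N(\down_\lambda Y\up_\mu).
\]
So $F$ is faithful, which is (3). By Lemma~\ref{diag}, the set
$B_\circ(\up_\lambda\down_\mu,Y)$ lies in $\cH$. It is a basis for the action of
$Z$ in the region between $\up_\lambda$ and $\down_\mu$.

It remains to move this action to the right-hand edge. We have seen that
$Z\otimes1_a\subseteq P_a\otimes Z$. Conversely, a bubble placed inside
$\bar c_a$ gives an element of $N(\up_a\down_a)=(P_a\otimes1)\bar c_a\,Z$, so
$1_a\otimes Z\subseteq Z\otimes P_a$ by faithfulness. Thus sliding bubbles across
a strand is an automorphism of $P_a\otimes Z$. By the proof of Lemma~\ref{diag},
labels move along strands modulo basis diagrams with fewer crossings. So the
property of being a basis does not depend on the region in which $Z$ acts. This
proves (1).
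\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Let $Z^{\mathrm{thin}}$ be the ring in the statement. By the independence
statements at the start of section~\ref{slat}, it maps isomorphically onto $Z^1$.
So the functor $\cH^{\mathrm{thin}}\to\cK$ is injective on the image of
$AH_n\otimes Z^{\mathrm{thin}}$.

Lemma~\ref{fslide} holds in $\cH^{\mathrm{thin}}$ with the same proof. So does
(T3), because after applying the monomorphism $\sigma\otimes1$ both sides become
mates of elements of $AH_2\otimes R$. Closing the leftward cup in (T3) with $n$
dots gives
\[
\beta_n\otimes1_\up\in
\ptr_1\big(\tau(x^n\otimes1)\tau^{\pm1}\big)+P_1\otimes R.
\]
The two signs differ by a Markov element. So Lemma~\ref{conj} shows that
\[
\beta_n\otimes1_\up\in1_\up\otimes\beta_n
+\sum_{|i|<|n|}P_1\otimes\beta_i+P_1\otimes R.
\]
Hence the $\beta_n$ slide in both directions in $\cH^{\mathrm{thin}}$. As in
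Lemma~\ref{indep}, partial traces then preserve the spaces
$AH_n\otimes Z^{\mathrm{thin}}$.

Now define $L(X)$ inside $\cH^{\mathrm{thin}}$ by the recipe of
section~\ref{slat}. By Lemma~\ref{full} and \eqref{among}, it maps isomorphically
onto its namesake in $\cK$. By Lemma~\ref{lat}, it is stable under
$M_{1,1}^{-1}$, so it is all of $\Hom(\unit,X)$. The theorem follows from
Lemma~\ref{diag} as in the last two paragraphs of the previous proof.
\end{proof}

\end{document}
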